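\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\OO{{\mathcal O}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\osc}{osc}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}

\begin{document}

\title{Sharp Local Gradient and H\"older Estimates for Degenerate Viscous Hamilton--Jacobi Equations with Rough Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Key-words}: Degenerate elliptic and parabolic equations, gradient bounds, H\"older estimates, weak Bernstein method, De Giorgi iteration, comparison principle.\\
{\bf MSC}: 35B65, 35D40, 35F21, 35J70, 35K65

\begin{abstract}
{\footnotesize Bernstein-type gradient bounds for degenerate equations require Lipschitz continuous coefficients. We remove this requirement for Bellman equations modelled on $u_t-\Tr(\sigma\sigma^TD^2u)+h|Du|^m=f$, where $m>1$ and $\sigma$ is $\gamma$-H\"older continuous in $x$ and arbitrarily degenerate. If $h$, $1/h$ and $f$ are merely bounded, an interior H\"older estimate holds exactly when $m+2\gamma>2$. For these equations, this settles the range $1<m\le2$ left open by Cardaliaguet and Silvestre. For continuous $h$ we find the optimal exponent. Solutions are locally Lipschitz continuous in $x$ if $\gamma>1/2$ and if the modulus of continuity $\omega$ of $h$ and $f$ in $x$ satisfies $\int_0^1\sqrt{\omega(s)}\,ds/s<\infty$, and both conditions are sharp. We deduce estimates for stationary solutions which do not depend on their oscillation, and a comparison principle in the optimal range $\gamma>1/2$.}
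\end{abstract}

The weak Bernstein method of Barles \cite{B91} shows that a viscosity solution $u$ is Lipschitz continuous by excluding a positive maximum of $u(x)-u(y)-L|x-y|$ for large $L$. Its local version \cite{B} gives interior gradient bounds for general, possibly degenerate, elliptic and parabolic equations. The method does not differentiate the solution, but it still differentiates the equation: its structure conditions involve the derivative of the nonlinearity with respect to $x$.

To see what this means, consider
\begin{equation}\label{model}
u_t-\Tr\bigl(\sigma\sigma^T(x,t)D^2u\bigr)+h(x,t)|Du|^m=f(x,t),\qquad m>1,
\end{equation}
or its stationary version, where $\sigma$ and $f$ are bounded and $h$ lies between two positive constants. The gradient bounds of Capuzzo Dolcetta, Leoni and Porretta \cite{CLP}, Armstrong and Tran \cite{AT} and Barles \cite{B} ask for coefficients which are Lipschitz continuous in $x$. The same assumption is made in recent Lipschitz estimates for related degenerate equations \cite{BGI,CLLT}.

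Rougher data have been treated in two situations. If the diffusion is uniformly elliptic, one can use its regularizing effect; see Ishii and Lions \cite{IL}, Ley and Nguyen \cite{LN}, Cirant and Goffi \cite{CG} and Cirant \cite{Ci}. If $m>2$, or if $\sigma=0$, the diffusion is negligible at small scales, and H\"older estimates hold whatever the regularity of the coefficients \cite{CC,CLP,CR,CS,SV}. Cardaliaguet and Silvestre \cite[Introduction]{CS} leave open whether there is such a regularizing effect when $1<m\le2$ and the diffusion degenerates.

In this article we determine how much regularity of the coefficients is needed when there is no ellipticity. Suppose that $\sigma$ is $\gamma$-H\"older continuous in $x$ and that $m+2\gamma>2$. For \eqref{model}, our interior estimates read as follows.
\begin{center}
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{c|l|l}
diffusion & regularity of $h$ and $f$ in $x$ & regularity of $u$ in $x$\\ \hline
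any such $\gamma$ & none & $C^{0,\theta}$ for some $\theta>0$\\
$\gamma<1/2$ & any modulus for $h$, none for $f$ & $C^{0,\theta}$ with $\theta=\frac{m-2+2\gamma}{m-1}$\\
$\gamma\ge1/2$ & any modulus for $h$, none for $f$ & $C^{0,\theta}$ for all $\theta<1$\\
$\gamma>1/2$ & modulus $\omega$ with $\int_0^1\sqrt{\omega(s)}\,\frac{ds}{s}<\infty$ & Lipschitz
\end{tabular}
\end{center}
No regularity in time enters the estimates. Counterexamples show that there is no H\"older estimate if $m+2\gamma\le2$, that the exponents in the second and third lines are optimal, and that neither condition in the last line can be relaxed. In terms of $A=\sigma\sigma^T$, the gradient bound holds if $A\in C^{1,s}$ and $h,f\in C^{0,s}$ for some $s>0$, and it may fail if $A\in C^1$, even with $h=1$ and $f=0$.

The idea is to reach the Lipschitz bound in infinitely many steps instead of one. Take $\sigma=0$ for simplicity, and suppose we know that
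$$u(x,t)-u(y,t)\le L|x-y|+e$$
with a small excess $e$. The sup-convolutions of $u$ with the cones of slopes $(1+\delta)L$ and $(1+2\delta)L$ move points by at most $e/(\delta L)$, so they are subsolutions up to an error $\omega(e/(\delta L))L^m$. Where both are larger than $u$, their gradients have different lengths. By convexity, their average then gains a margin of order $\delta^2L^m$. If the margin beats the error, the maximum principle gives the above inequality with slope $(1+2\delta)L$ and excess $e/2$. We iterate, and the slopes remain bounded if the successive values of $\delta$ are summable. This is the integral condition on $\omega$. With unequal weights and very different slopes, superlinear growth alone provides the margin, and one gets the H\"older estimate.

We work with Bellman equations
\begin{equation}\label{P}
u_t+F(x,t,u,Du,D^2u)=0\quad\hbox{in }\Omega\times(0,T),
\end{equation}
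where $\Omega\subset\R^N$ is open and $F$ is a continuous function of the form
\begin{equation}\label{F}
F(x,t,r,p,M)=\sup_{\alpha\in\mathcal A}\Bigl\{-\Tr\bigl(\sigma_\alpha\sigma_\alpha^T(x,t)M\bigr)+H_\alpha(x,t,r,p)-c_\alpha\Bigr\}.
\end{equation}
Here $\mathcal A$ is any set, the $\sigma_\alpha$ are matrices with $N$ rows, and the $c_\alpha$ are constants with $\inf_\alpha c_\alpha=0$. The continuity of $F$ is only used qualitatively. Solutions are understood in the viscosity sense \cite{CIL}; subsolutions are upper semicontinuous, supersolutions are lower semicontinuous, and both are locally bounded.

Two remarks are in order. The first is about the origin of the ingredients. Tripling the variables is the device of Ishii and Lions \cite{IL} for semiconcavity, and convex combinations of subsolutions are a standard tool in comparison proofs (see \cite[Section 2]{AT}). The iteration follows the pattern of De Giorgi's, although it uses no integral estimate, unlike \cite{SV}. For first-order convex equations, it is known that H\"older dependence on $x$ can be handled through semiconcavity with a general modulus (see \cite{CSi}), and we claim no novelty in that case. What is new is the iteration on the excess and its consequences for degenerate diffusions.

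The second remark is that our gradient bound uses convexity, in $M$ and in $p$, while those of \cite{AT,B} do not. This is necessary for such a result. Section~\ref{ex} shows that, without convexity in $M$, the Lipschitz continuity of $f$ cannot be replaced by any weaker modulus.

\section{Two preliminary lemmas}\label{prelim}

We write $|\sigma|$ for the Frobenius norm and $\|M\|$ for the operator norm. We fix $m>1$, $\gamma\in[0,1]$, $\Lambda\ge1$, and an interval $J\subset\R$ containing the values of the sub- and supersolutions under consideration. The following assumptions hold throughout, for all $\alpha,x,y,t,p$ and all $r\in J$.

\medskip
\noindent{\bf (H1)} $|\sigma_\alpha(x,t)|\le\Lambda$ and $|\sigma_\alpha(x,t)-\sigma_\alpha(y,t)|\le\Lambda|x-y|^\gamma$.

\smallskip
\noindent{\bf (H2)} $H_\alpha$ is nondecreasing in $r$, and $\Lambda^{-1}|p|^m-\Lambda\le H_\alpha(x,t,r,p)\le\Lambda|p|^m+\Lambda$.
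\medskip

The first lemma contains all the viscosity theory needed for the main result.

\begin{lemma}\label{points}
Let $u$ be a subsolution and $v$ a supersolution of \eqref{P}, and let $\mu_1,\dots,\mu_n>0$ have sum $1$. Assume that
$$\sum_{i=1}^n\mu_i\bigl[u(x_i,t)-\varphi_i(x_i-y)\bigr]-v(y,t)-\psi(y,t)$$
has a local maximum at $(x_1,\dots,x_n,y,t)\in\Omega^{n+1}\times(0,T)$, where $\psi$ is $C^2$ near $(y,t)$ and $\varphi_i$ is $C^2$ near $z_i:=x_i-y$. Assume also that $u(x_i,t)\ge r:=v(y,t)$ and $D^2\varphi_i(z_i)\le\Gamma_iI$ with $\Gamma_i\ge0$. Set $p_i=D\varphi_i(z_i)$ and $q=\sum_i\mu_ip_i-D\psi(y,t)$. Then
$$\inf_\alpha\Bigl\{\sum_i\mu_iH_\alpha(x_i,t,r,p_i)-H_\alpha(y,t,r,q)\Bigr\}
\le-\psi_t+\Lambda^2\|D^2\psi\|+\Lambda^2\sum_i\mu_i\Gamma_i|z_i|^{2\gamma},$$
the derivatives of $\psi$ being taken at $(y,t)$.
\end{lemma}

\begin{proof}
Let $\mathbf A$ be the spatial Hessian of $\sum_i\mu_i\varphi_i(x_i-y)+\psi(y,t)$ at the maximum point. We apply the parabolic theorem on sums \cite[Theorem 8.3]{CIL} to $\mu_1u,\dots,\mu_nu,-v$. Its boundedness hypothesis on the time derivatives holds because $u$ and $v$ are a sub- and a supersolution and $F$ is continuous. For every $\eps>0$ we obtain numbers $a_i,a$ and symmetric matrices $X_i,Y$ such that
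$$a_i+F(x_i,t,u(x_i,t),p_i,X_i)\le0\le a+F(y,t,r,q,Y),\qquad\sum_i\mu_ia_i-a=\psi_t,$$
$${\rm diag}(\mu_1X_1,\dots,\mu_nX_n,-Y)\le\mathbf A+\eps\mathbf A^2.$$
By monotonicity we may replace $u(x_i,t)$ by $r$. Choose $\alpha$ which realizes $F(y,t,r,q,Y)$ up to $\eps$, and use the same $\alpha$ in the $n$ subsolution inequalities. With $\sigma_i=\sigma_\alpha(x_i,t)$ and $\sigma=\sigma_\alpha(y,t)$, the constant $c_\alpha$ cancels and
$$\psi_t+\sum_i\mu_iH_\alpha(x_i,t,r,p_i)-H_\alpha(y,t,r,q)\le\sum_i\mu_i\Tr(\sigma_i\sigma_i^TX_i)-\Tr(\sigma\sigma^TY)+\eps.$$
Test the matrix inequality on the vector formed by the $j$-th columns of $\sigma_1,\dots,\sigma_n,\sigma$, and sum over $j$. This bounds the difference of the traces by
$$\sum_i\mu_i\Gamma_i|\sigma_i-\sigma|^2+\|D^2\psi\|\,|\sigma|^2+\eps(n+1)\Lambda^2\|\mathbf A\|^2.$$
We use (H1), pass to the infimum over $\alpha$ on the left, and let $\eps\to0$.
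\end{proof}

Next we build the two cones mentioned in the introduction. They have to be modified near the vertex to allow for $\gamma<1/2$: the flatter one is rounded and the steeper one is given a cusp. Assume $m+2\gamma>2$ and set
\begin{equation}\label{kappa}
\kappa=\min\Bigl\{1,\frac{m-2+2\gamma}{m-1}\Bigr\}\in(0,1].
\end{equation}
If $\gamma\le1/2$, then $(1-\kappa)(m-1)=1-2\gamma$. Given $L,e>0$, $0<\mu\le1/2$, $0<\delta\le1$ and $\nu\ge\delta$, we put $\eps=\mu e/(2(1+3\nu)L)$ and
\begin{align*}
\varphi_1(z)&=(1+\delta)L(|z|+\eps)+\nu L\bigl(|z|+\eps^{1-\kappa}|z|^\kappa\bigr),\\
\varphi_2(z)&=(1+\delta)L\,(|z|^2+\eps^2)^{1/2}.
\end{align*}

\begin{lemma}\label{cones}
For all $z\in\R^N$,
\begin{equation}\label{order}
(1+\delta)L|z|\le\varphi_2(z)\le\varphi_1(z)\le(1+3\nu)L|z|+\mu e/2.
\end{equation}
Let $z_1,z_2\ne0$ and $P=|D\varphi_1(z_1)|$. Then
\begin{equation}\label{slopes}
P\ge(1+\delta+\nu)L,\qquad|D\varphi_2(z_2)|\le(1+\delta)L.
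\end{equation}
Moreover $D^2\varphi_i(z_i)\le\Gamma_iI$ with $0\le\Gamma_i\le P/|z_i|$ and, if $\gamma\le1/2$,
\begin{equation}\label{noise}
\Gamma_i|z_i|^{2\gamma}\le\frac{C(m,\gamma,\mu,\nu)}{L^{m-2+2\gamma}\,e^{1-2\gamma}}\,P^m,\qquad i=1,2.
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{order} follows from $\eps^{1-\kappa}|z|^\kappa\le|z|+\eps$. We have
$$P=(1+\delta+\nu)L+\kappa\nu L(\eps/|z_1|)^{1-\kappa},$$
and \eqref{slopes} is clear. Since $\varphi_1$ is a concave increasing function of $|z|$, we can take $\Gamma_1=P/|z_1|$. We can also take $\Gamma_2=P(|z_2|^2+\eps^2)^{-1/2}$. If $\gamma\le1/2$, then $P^{m-1}\ge(\kappa\nu L)^{m-1}(\eps/|z_1|)^{1-2\gamma}$ and $P\ge L$. Hence
$$\Gamma_1|z_1|^{2\gamma}\le(\kappa\nu L)^{1-m}\eps^{2\gamma-1}P^m,\qquad
\Gamma_2|z_2|^{2\gamma}\le\eps^{2\gamma-1}P\le L^{1-m}\eps^{2\gamma-1}P^m.$$
Inserting the value of $\eps$ gives \eqref{noise}.
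\end{proof}

\section{The Main Result}\label{result}

A modulus is a nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0^+)=0$. For the finer estimates we use two more assumptions, again for all $\alpha$ and all values of the variables. In the first one we omit the arguments $(x,t,r)$.

\medskip
\noindent{\bf (H3)} $|H_\alpha(p)-H_\alpha(q)|\le\Lambda(1+|p|+|q|)^{m-1}|p-q|$ and, if $|p|\ge\max(\Lambda,|q|)$,
$$H_\alpha(p)+H_\alpha(q)-2H_\alpha\Bigl(\frac{p+q}2\Bigr)\ge\Lambda^{-1}|p|^{m-2}|p-q|^2.$$

\noindent{\bf (H4)} For some modulus $\omega$ and some $\Lambda_0\in[0,\Lambda]$,
$$|H_\alpha(x,t,r,p)-H_\alpha(y,t,r,p)|\le\omega(|x-y|)(1+|p|^m)+\Lambda_0(1+|p|).$$

We write $Q_R=B(x_0,R)\times(t_0-R^2,t_0)$ and $\beta=(m-2)/(m-1)$. The result is stated for an ordered pair of a subsolution and a supersolution, because this form gives the comparison principle. Regularity of continuous solutions is the case $u=v$.

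\begin{theorem}\label{main}
Assume {\rm(H1)}, {\rm(H2)} and $m+2\gamma>2$. Let $0<R\le1$ and $\overline{Q_R}\subset\Omega\times(0,T)$. Let $u$ be a subsolution and $v$ a supersolution of \eqref{P} with $u\le v$ in $\overline{Q_R}$, and set
$$E=\Bigl(\max_{\overline{Q_R}}u-\min_{\overline{Q_R}}v\Bigr)^++R^\beta.$$
Then
\begin{equation}\label{est}
u(x,t)-v(y,t)\le CE\Bigl(\frac{|x-y|}R\Bigr)^\theta\quad\hbox{for all }(x,t),(y,t)\in Q_{R/2}
\end{equation}
in each of the following cases.

\smallskip
\noindent(i) {\bf(Growth conditions only)} For some $\theta>0$ and $C$ depending only on $m,\gamma,\Lambda$.

\smallskip
\noindent(ii) {\bf(Optimal H\"older exponent)} If {\rm(H3)} and {\rm(H4)} hold, for every $\theta\in(0,1)$ with $\theta\le\kappa$, where $\kappa$ is given by \eqref{kappa}. Here $C$ depends only on $m,\gamma,\Lambda,\omega,\theta$.

\smallskip
\noindent(iii) {\bf(Gradient bound)} For $\theta=1$, if {\rm(H3)} and {\rm(H4)} hold with $\Lambda_0=0$ and
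\begin{equation}\label{dini}
\gamma>\frac12,\qquad\int_0^1\frac{\sqrt{\omega(s)}}s\,ds<+\infty.
\end{equation}
Here $C$ depends only on $m,\gamma,\Lambda,\omega$.
\end{theorem}

The constants do not depend on the dimension. Since (H1) survives the multiplication of $\sigma_\alpha$ by a number in $[0,1]$, they are also uniform in the vanishing viscosity limit. In (i), $H_\alpha$ need not be convex.

As an application, take $H=h(x,t)|p|^m+V(x,t)\cdot p-f(x,t)$, with $h$ between two positive constants and $V,f$ bounded. Assumption (H2) is clear, and (H3) follows by integrating $D^2|p|^m\ge c(m)|p|^{m-2}I$ along $[q,p]$. Assumption (H4) holds as soon as $h$ has a modulus of continuity in $x$. It holds with $\Lambda_0=0$ if $h,V,f$ all have one. This gives the table in the introduction. The linear diffusion may be replaced by any convex, Lipschitz continuous, degenerate elliptic $G(D^2u)$ with $G(0)=0$, since such a $G$ has the form required in \eqref{F} by convex duality.

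If one is given $A\ge0$ rather than $\sigma$, then $A\in C^{1,s}$ in $x$, with $0<s\le1$, implies (H1) locally for $\sigma=\sqrt A$, with $\gamma=(1+s)/2>1/2$. The usual argument for $s=1$ adapts as follows. After multiplication by a cut-off function, $A$ is defined on $\R^N$. Taylor's formula gives $\pm\tau\,\partial A\le A+C\tau^{1+s}I$ for all $\tau>0$ and every first derivative $\partial$. Let $A_\rho=A+\rho^{1+s}I$, and work in a basis of eigenvectors at a given point. For eigenvalues $\lambda_i\ge\lambda_j$ of $A_\rho$, the choice $\tau^{1+s}=\lambda_i$ gives $|(\partial A)_{ij}|\le C\lambda_i^{s/(1+s)}$, so that
$$\bigl|(\partial\sqrt{A_\rho})_{ij}\bigr|=\frac{|(\partial A)_{ij}|}{\sqrt{\lambda_i}+\sqrt{\lambda_j}}\le C\rho^{(s-1)/2}.$$
As $\|\sqrt{A_\rho}-\sqrt A\|\le\rho^{(1+s)/2}$, it remains to take $\rho=|x-y|$.

Finally, \eqref{est} implies that continuous solutions are locally H\"older continuous in time as well. Let $j=\max(m,2)$, let $(y,s)$ stay in a compact subset of $Q_{R/2}$, and let $\rho$ be small. For $C_1$ large, the functions
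$$u(y,s)\pm\bigl[C_1\rho^\theta+C_1\rho^{-2}|x-y|^2+C_2\rho^{-j}(t-s)\bigr]$$
lie above and below $u$ on the parabolic boundary of $B(y,\rho)\times(s,t_0)$. For $C_2$ large, (H1) and (H2) show that they are strict classical super- and subsolutions, whatever the value of $r\in J$ in $F$. Hence $|u(y,t)-u(y,s)|\le C_1\rho^\theta+C_2\rho^{-j}(t-s)$, which gives the exponent $\theta/(\theta+j)$.

\section{Proof of Theorem~\ref{main}}

{\bf Step 1: the iteration.} For $k\ge0$ let
$$R_k=\frac R2+\frac R{4(k+1)},\qquad D_k=\overline{B(x_0,R_k)}\times[t_0-R_k^2,t_0).$$
The parameters $\mu\in(0,1/2]$, $\delta_k\in(0,1]$, $\nu_k\ge\delta_k$, $B_k\ge1+3\nu_k$ and $K\ge4$ will be chosen in each case, $K$ being large. Set
$$b=1-\mu/2,\qquad e_k=b^kE,\qquad L_0=KE/R,\qquad L_{k+1}=B_kL_k.$$
Since $E\ge R^\beta$ and $R\le1$,
\begin{equation}\label{L0}
L_k\ge L_0\ge KR^{-1/(m-1)}\ge K.
\end{equation}
We are going to prove by induction that
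\begin{equation}\label{Ik}
u(x,t)-v(y,t)\le L_k|x-y|+e_k\quad\hbox{for }x\in\overline{B(x_0,R)},\ (y,t)\in D_k.
\end{equation}
This is true for $k=0$. Assume that it holds for $k$ and fails for $k+1$. In this step we derive an inequality, \eqref{key} below, which Steps 2 and 3 will contradict.

Let $\varphi_1,\varphi_2$ be the functions of Lemma~\ref{cones} for the parameters $L_k,e_k,\mu,\delta_k,\nu_k$, and put
$$w_i(x,y,t)=u(x,t)-v(y,t)-\varphi_i(x-y).$$
By \eqref{order} and \eqref{Ik}, $w_1\le w_2\le e_k$ on $\overline{B(x_0,R)}\times D_k$. Choose a smooth function $\zeta_k(y,t)\in[0,1]$ which vanishes on $D_{k+1}$, equals $1$ on the parabolic boundary of $D_k$, and satisfies
$$R|D\zeta_k|+R^2\bigl(|\partial_t\zeta_k|+\|D^2\zeta_k\|\bigr)\le C(k+1)^4$$
with an absolute constant $C$. For $\tau>0$, set $\psi=e_k\zeta_k+\tau/(t_0-t)$ and consider
$$\Phi(x_1,x_2,y,t)=\mu\,w_1(x_1,y,t)+(1-\mu)\,w_2(x_2,y,t)-\psi(y,t)$$
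for $x_1,x_2\in\overline{B(x_0,R)}$ and $(y,t)\in D_k$.

At a point $(x,y,t)$ where \eqref{Ik} fails for $k+1$, \eqref{order} gives $w_2\ge w_1>(1-\mu)e_k$, and $\zeta_k(y,t)=0$. We can therefore fix $\tau$ so small that $\sup\Phi>(1-\mu)e_k$. The function $\Phi$ is upper semicontinuous and tends to $-\infty$ as $t\to t_0$, so it has a maximum point $(x_1,x_2,y,t)$. Put $z_i=x_i-y$.

At this point $0<\Phi\le e_k(1-\zeta_k)$, so $(y,t)$ is interior to $D_k$. From $\Phi>(1-\mu)e_k$ and $w_2\le e_k$ we get $w_1(x_1,y,t)>0$. Since $x_2$ maximizes $w_2(\cdot,y,t)$,
$$w_2(x_2,y,t)\ge w_2(x_1,y,t)\ge w_1(x_1,y,t)>0.$$
Thus $u(x_i,t)-v(y,t)>(1+\delta_k)L_k|z_i|$ for $i=1,2$. In particular $u(x_i,t)>v(y,t)$, and $z_i\ne0$ because $u\le v$. Comparing with the definition of $E$ and with \eqref{Ik}, we also obtain
\begin{equation}\label{close}
|z_i|<\frac RK,\qquad|z_i|<\frac{e_k}{\delta_kL_k}\le\frac{b^k}{K\delta_k}.
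\end{equation}
As $K\ge4$ and $R_k\le3R/4$, the points $x_i$ lie in the open ball $B(x_0,R)$. Lemma~\ref{points} therefore applies.

We have $e_k/R=b^kL_0/K$ and, by \eqref{L0}, $e_k/R^2\le b^kL_0^m/K$. The term $\tau/(t_0-t)$ is increasing in $t$. Hence
$$|D\psi|\le\eta_kL_k,\qquad-\psi_t+\Lambda^2\|D^2\psi\|\le\eta_kL_k^m,\qquad\hbox{where }\ \eta_k=\frac{C(\Lambda)(k+1)^4b^k}K.$$
Once $\mu$ is fixed, $\sup_k\eta_k\to0$ as $K\to\infty$, and we always take $K$ so large that $\eta_k\le1$ for all $k$ and $K\ge\Lambda$. Let $p_1,p_2,q,r$ be as in Lemma~\ref{points}, let $P=|p_1|\ge L_k\ge K$, and set
$$\mathcal G=\inf_\alpha\bigl\{\mu H_\alpha(x_1,t,r,p_1)+(1-\mu)H_\alpha(x_2,t,r,p_2)-H_\alpha(y,t,r,q)\bigr\}.$$
With the $\Gamma_i$ of Lemma~\ref{cones}, we conclude that
\begin{equation}\label{key}
\mathcal G\le\eta_kP^m+\Lambda^2\max_i\Gamma_i|z_i|^{2\gamma}.
\end{equation}

\medskip
\noindent{\bf Step 2: proof of (i) and (ii).} We may assume $\gamma\le1/2$: if $\gamma>1/2$, then (H1) also holds with exponent $1/2$ and constant $2\Lambda$, and $\kappa$ is unchanged. In both cases $\delta_k=\delta$ and $\nu_k=\nu$ will be independent of $k$, and
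$$B_k=B:=b^{1-1/\theta},\qquad0<\theta\le\kappa.$$
The inequality $\theta\le\kappa$ is equivalent to $B^{m-2+2\gamma}b^{1-2\gamma}\ge1$. Therefore
$$L_k^{m-2+2\gamma}e_k^{1-2\gamma}\ge L_0^{m-2+2\gamma}E^{1-2\gamma}=K^{m-2+2\gamma}E^{m-1}R^{2-m-2\gamma}\ge K^{m-2+2\gamma}.$$
Since $m+2\gamma>2$, \eqref{noise} and \eqref{key} give
\begin{equation}\label{small}
\mathcal G\le o_K(1)P^m.
\end{equation}
Here and below $o_K(1)$ tends to $0$ as $K\to\infty$, at a rate which depends only on the quantities listed in the theorem, and in particular not on $k$.

For (i), choose $\mu\le1/2$ with $3^m\Lambda^2\mu^{m-1}\le1/2$. Take $\delta=1$, $\nu=2/\mu$, and then $\theta\le\kappa$ so small that $B\ge1+3\nu$. By \eqref{slopes}, both $|p_2|$ and $|D\psi|$ are at most $2L_k\le\mu P$, so $|q|\le3\mu P$. Then (H2) yields
$$\mathcal G\ge\mu\Lambda^{-1}P^m-\Lambda(3\mu P)^m-2\Lambda\ge\frac\mu{2\Lambda}P^m-2\Lambda.$$
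As $P\ge K$, this contradicts \eqref{small} for large $K$.

For (ii), $\theta<1$ is given. Take $\mu=1/2$, so that $b=3/4$ and $B>1$, and let $\delta=\nu=\min\{1,(B-1)/3\}$. By \eqref{slopes},
$$|p_2|\le\frac{1+\delta}{1+2\delta}P,\qquad\hbox{hence}\qquad|p_1-p_2|\ge\frac\delta3P.$$
We use (H4) to replace $x_1$ and $x_2$ by $y$, the first part of (H3) to replace $q$ by $(p_1+p_2)/2$, and then the second part of (H3). This gives
\begin{equation}\label{gain}
\mathcal G\ge\frac{\delta^2}{18\Lambda}P^m-C(m,\Lambda)\Bigl(\omega\bigl(\max_i|z_i|\bigr)+\eta_k\Bigr)P^m-2\Lambda_0P.
\end{equation}
Since $|z_i|\le1/K$ and $P\ge K$, the negative terms are $o_K(1)P^m$. Again \eqref{small} is contradicted for large $K$.

In both cases \eqref{Ik} holds for all $k$. Let $(x,t),(y,t)\in Q_{R/2}$ and $s=K|x-y|/R$. If $s=0$ or $s>1$, then \eqref{est} is trivial. Otherwise choose $k\ge0$ with $b^{k+1}<s^\theta\le b^k$. Then $B^ks\le b^k$ and
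$$u(x,t)-v(y,t)\le E(B^ks+b^k)\le2Eb^k\le2b^{-1}Es^\theta,$$
which is \eqref{est}.

\medskip
\noindent{\bf Step 3: proof of (iii).} Take $\mu=1/2$, $\nu_k=\delta_k$ and $B_k=1+3\delta_k$. Inequality \eqref{gain} holds with $\delta=\delta_k$ and $\Lambda_0=0$, by the same proof. Moreover $\Gamma_i|z_i|^{2\gamma}\le P|z_i|^{2\gamma-1}\le P^m|z_i|^{2\gamma-1}$. So \eqref{key} gives a constant $C_*=C_*(m,\Lambda)$ such that
\begin{equation}\label{final}
\delta_k^2\le C_*\bigl(\omega(\rho)+\rho^{2\gamma-1}+\eta_k\bigr),\qquad\rho=\max_i|z_i|.
\end{equation}
Let $a=(2\gamma-1)/4\in(0,1/4]$ and
$$\delta_k=\max\Bigl\{b^{ak},\ \bigl(2C_*\,\omega(b^{k/2}/K)\bigr)^{1/2}\Bigr\}.$$
For large $K$ we have $\delta_k\le1$ for all $k$. By \eqref{close}, $\rho\le b^{k/2}/K$. Consequently
$$C_*\,\omega(\rho)\le\delta_k^2/2,\qquad\rho^{2\gamma-1}+\eta_k\le o_K(1)\,b^{2ak}\le o_K(1)\,\delta_k^2,$$
which contradicts \eqref{final} if $K$ is large. We fix such a $K$, and \eqref{Ik} holds for all $k$. Since $\omega$ is nondecreasing, \eqref{dini} implies $\sum_k\delta_k<\infty$. Hence $L_k\le L_0\exp(3\sum_j\delta_j)\le CE/R$, and we let $k\to\infty$ in \eqref{Ik}.\hfill$\Box$

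\section{The stationary case}

In this section $\sigma_\alpha$ and $H_\alpha$ do not depend on $t$, and we consider
\begin{equation}\label{S}
F(x,u,Du,D^2u)=0\quad\hbox{in }\Omega.
\end{equation}
Theorem~\ref{main} applies to solutions of \eqref{S}, viewed as time-independent solutions of \eqref{P}. As in \cite{AT} and \cite[Theorem 2.1 (i)]{B} for Lipschitz coefficients, the oscillation can be removed from the estimates.

\begin{theorem}\label{stat}
Assume {\rm(H1)}, {\rm(H2)} and $m+2\gamma>2$. Let $u\in C(\Omega)$ solve \eqref{S}, and let $\overline{B(x_0,R)}\subset\Omega$ with $R\le1$. Then
$$\osc_{B(x_0,R/2)}u\le C(m,\gamma,\Lambda)\,R^\beta.$$
Consequently, in each case of Theorem~\ref{main}, $|u(x)-u(y)|\le CR^{\beta-\theta}|x-y|^\theta$ in $B(x_0,R/4)$, with the same $\theta$ and the same dependence of $C$. In case (iii),
$$|Du|\le CR^{-1/(m-1)}\quad\hbox{a.e. in }B(x_0,R/4).$$
\end{theorem}

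\begin{proof}
We claim that for every $\eta>0$ there is $C_\eta=C_\eta(m,\gamma,\Lambda)$ such that, whenever $B(z,\rho)\subset B(x_0,R)$,
\begin{equation}\label{decay}
\osc_{B(z,\rho/4)}u\le\eta\osc_{B(z,\rho)}u+C_\eta\rho^\beta.
\end{equation}
Let $E=\osc_{B(z,\rho)}u+\rho^\beta$ and $0<\eps<1/4$. For $y\in B(z,\rho/4)$ set
$$w(y)=\max_{|x-z|\le\rho/2}\Bigl\{u(x)-\frac{E|x-y|^2}{(\eps\rho)^2}\Bigr\}.$$
A maximum point $x$ satisfies $|x-y|\le\eps\rho$, so it is interior, and Theorem~\ref{main} (i) gives $0\le w-u\le CE\eps^\theta$. With $p=2E(x-y)/(\eps\rho)^2$, the subsolution inequality at $x$ and $\inf_\alpha c_\alpha=0$ yield
$$\Lambda^{-1}|p|^m\le\Lambda+2\Lambda^2E(\eps\rho)^{-2}\le3\Lambda^2E(\eps\rho)^{-2},$$
because $E\rho^{-2}\ge1$. The function $w$ is Lipschitz continuous, and $Dw(y)=p$ wherever it is differentiable. Since $1-2/m=\beta(1-1/m)$, we get
$$\osc_{B(z,\rho/4)}u\le CE\eps^\theta+C\eps^{-2/m}E^{1/m}(\rho^\beta)^{1-1/m}.$$
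Choosing $\eps$ small and using Young's inequality proves \eqref{decay}.

We finish with a standard absorption argument. The quantity
$$S=\sup\Bigl\{(\rho/R)^{|\beta|}\osc_{B(z,\rho)}u\ :\ B(z,2\rho)\subset B(x_0,R)\Bigr\}$$
is finite. Let $B(z,\rho)$ be one of the balls in this supremum. Any segment in it is covered by eight balls $B(z',\rho/8)$ with $z'\in B(z,\rho)$, and the balls $B(z',\rho/2)$ also occur in the supremum. Applying \eqref{decay} to them gives
$$(\rho/R)^{|\beta|}\osc_{B(z,\rho)}u\le8\cdot2^{|\beta|}\bigl(\eta S+C_\eta R^\beta\bigr).$$
For $\eta=2^{-4-|\beta|}$ we obtain $S\le CR^\beta$, which is the oscillation bound. The other statements follow from Theorem~\ref{main} in $B(x_0,R/2)$.
\end{proof}

\section{The comparison principle}

For degenerate equations, the standard comparison results require $\sigma$ to be Lipschitz continuous \cite{CIL,AT}. It is classical that an exponent larger than $1/2$ is enough if one of the two functions is known to be Lipschitz continuous (see \cite{IL} and \cite[Section 5.A]{CIL}). Theorem~\ref{main} provides a substitute for this information for any semicontinuous pair.

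\begin{theorem}\label{comp}
Let $\Omega$ be bounded. Suppose that the assumptions of Theorem~\ref{main} (iii) hold for every bounded interval $J$, with $\Lambda$ and $\omega$ depending on $J$.

\smallskip
\noindent(a) Let $u$ and $-v$ be bounded and upper semicontinuous on $\overline\Omega\times[0,T)$, $u$ being a subsolution and $v$ a supersolution of \eqref{P}. If $u\le v$ on the parabolic boundary, then $u\le v$.

\smallskip
\noindent(b) Suppose that the equation does not depend on $t$ and that all the functions $r\mapsto H_\alpha(x,r,p)-\lambda r$ are nondecreasing, for some $\lambda>0$. Let $u$ and $-v$ be bounded and upper semicontinuous on $\overline\Omega$, $u$ being a subsolution and $v$ a supersolution of \eqref{S}. If $u\le v$ on $\partial\Omega$, then $u\le v$.
\end{theorem}

\begin{proof}
If (a) fails, then for small $\eta>0$ the function $u-v-\eta/(T-t)$ has a maximum $M>0$ at some $(\bar x,\bar t)\in\Omega\times(0,T)$. The function $w=u-M-\eta/(T-t)$ is a subsolution, and $w\le v$ with equality at $(\bar x,\bar t)$. By Theorem~\ref{main} (iii), there is $L$ such that
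$$w(x,t)-v(y,t)\le L|x-y|$$
in a compact neighbourhood of $(\bar x,\bar x,\bar t)$. In this neighbourhood we maximize
$$w(x,t)-v(y,t)-\frac{|x-y|^2}{2\eps}-\psi_0(y,t),\qquad\psi_0=|y-\bar x|^4+(t-\bar t)^2.$$
The maximum is nonnegative. At a maximum point we thus have $|x-y|\le2L\eps$, $\psi_0\le2L^2\eps$ and $u(x,t)\ge v(y,t)$. In particular, this point tends to $(\bar x,\bar x,\bar t)$ as $\eps\to0$.

Apply Lemma~\ref{points} to $u$ and $v$, with $n=1$, $\Gamma_1=1/\eps$ and $\psi=\psi_0+\eta/(T-t)$. Since $|p_1|\le2L$, the left-hand side tends to $0$ by (H3) and (H4). The right-hand side is at most $-\eta/T^2+o(1)+\Lambda^2(2L)^{2\gamma}\eps^{2\gamma-1}$. As $\gamma>1/2$, this is a contradiction.

For (b), suppose that $M=\max(u-v)>0$. Then $u-Me^{-\lambda t}$ is a subsolution of \eqref{P} which lies below $v$ on the parabolic boundary. By (a), $M\le Me^{-\lambda t}$ for $t\in(0,T)$, which is absurd.
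\end{proof}

The condition $\gamma>1/2$ is optimal. In $\R^2$, the equation
$$u-|x|(2+|x|)\Delta u+|Du|^m=0$$
satisfies (H1) locally with $\gamma=1/2$. Away from the origin it is solved by $1+|x|$ and by $K|x|$, where $K^{m-1}=2$. At the origin neither function can be touched from above, and the supersolution inequality $u(0)+|p|^m\ge0$ holds. These two distinct viscosity solutions agree on the circle $|x|=1/(K-1)$.

\section{Counterexamples}\label{ex}

We now show that the assumptions and the exponents in Theorem~\ref{main} are sharp. Stationary examples are of course also parabolic ones.

\begin{theorem}\label{sharp}
Let $m>1$. All the solutions below are continuous viscosity solutions in a neighbourhood of the origin.

\smallskip
\noindent(a) {\bf(The exponent $\kappa$ and the condition $m+2\gamma>2$)} If $0<\gamma<1/2$ and $m+2\gamma>2$, there is $a\ge0$ on $\R^3$ with $\sqrt a\in C^{0,\gamma}$ such that $-a\Delta u+|Du|^m=0$ has a solution which is not $C^{0,\theta}$ for any $\theta>\kappa$. If $m+2\gamma\le2$, Theorem~\ref{main} (i) is false for every $\theta>0$.

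\smallskip
\noindent(b) {\bf(The condition $\gamma>1/2$)} In $\R^4$ there is a matrix $A\ge0$ of class $C^1$, with $\sqrt A\in C^{0,1/2}$, such that $-\Tr(AD^2u)+|Du|^m=0$ has a solution which is not Lipschitz continuous. The same function solves $-u_{x_1x_1}+|Du|^m=f$ with $f$ continuous.

\smallskip
\noindent(c) {\bf(The condition on $\omega$)} Let $\omega$ be any concave modulus with $\int_0^1\sqrt{\omega(s)}\,ds/s=+\infty$. There is a continuous $f$ on $\R\times\R$, with modulus $C\omega$ in $x$, such that $u_t+|u_x|^m=f$ has a solution which is not Lipschitz continuous in $x$.

\smallskip
\noindent(d) {\bf(Uniform convexity in $p$)} There are a convex $H$ satisfying {\rm(H2)} and $f\in C^{0,1/3}(\R\times\R)$ such that $u_t+H(u_x)=f$ has a solution which is not Lipschitz continuous in $x$.

\smallskip
\noindent(e) {\bf(Convexity in $M$)} Let $\omega$ be any concave modulus with $\omega(s)/s\to+\infty$ as $s\to0$. In $\R^3$ there are an Isaacs operator
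$$G(x,M)=\inf_i\sup_j\bigl\{-\Tr(\sigma_{ij}\sigma_{ij}^T(x)M)+c_i\bigr\},\qquad G(x,0)=0,$$
with uniformly bounded and uniformly Lipschitz continuous $\sigma_{ij}$, and a function $f$ with modulus $\omega$, such that $G(x,D^2u)+|Du|^m=f$ has a solution which is not Lipschitz continuous.
\end{theorem}

For \eqref{S}, part (b) shows that the continuity of $f$ is not enough for a gradient bound. Examples (c) and (d), however, depend on time. We do not decide here whether (H3) or the integral condition can be weakened for stationary equations.

In (a)--(d) we use the following observation. Suppose that $u$ is continuous, vanishes at the origin and is a classical solution elsewhere. If $u(x)/|x|$ (or $u(x,0)/|x|$) is unbounded both above and below as $x\to0$, then no test function touches $u$ at the origin. Hence $u$ is a viscosity solution, and it is not Lipschitz continuous.

\medskip
\noindent{\bf Proof of (a).} Here $0<\kappa<1$. Define $\eps$ by $\eps^\kappa=\kappa/8$, and let
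$$q=x_1^2+x_2^2+\eps^2x_3^2,\qquad u=q^{\kappa/2}-2\eps^\kappa|x|^\kappa.$$
This function is homogeneous of degree $\kappa$. Away from the origin, it is positive on the plane $x_3=0$ and negative on the $x_3$-axis. From $\Delta q\ge4$, $|Dq|^2\le4q$ and $q\le|x|^2$ we get
$$\Delta u\ge\kappa^2q^{\kappa/2-1}-2\eps^\kappa\kappa(\kappa+1)|x|^{\kappa-2}\ge\frac{\kappa^2}2|x|^{\kappa-2}.$$
Also $Du\ne0$. Indeed $(u_{x_1},u_{x_2})$ is a positive multiple of $(x_1,x_2)$, and $x\cdot Du=\kappa u\ne0$ on the axis. Thus $a=|Du|^m/\Delta u$ is smooth and positive away from the origin. It is homogeneous of degree $1-(m-1)(1-\kappa)=2\gamma$, so $\sqrt a\in C^{0,\gamma}$. This proves the first claim.

If $m+2\gamma\le2$, apply this construction with an exponent $\gamma'$ slightly larger than $1-m/2\ge\gamma$. The degree of $u$ is then as small as we wish. The function $\lambda u$ solves the equation with coefficient $\lambda^{m-1}a$. For small $\lambda>0$, this equation satisfies (H1) and (H2) in $B(0,2)$ with exponent $\gamma$ and $\Lambda=1$. The second claim follows. Letting $\gamma'\to0$ in the same way shows that $\kappa$ is also optimal for $\gamma=0$, $m>2$.\hfill$\Box$

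\medskip
\noindent{\bf Proof of (b).} Write $x=(\xi,\tau,z)\in\R\times\R\times\R^2$. In a small punctured neighbourhood of the origin set
$$\rho=(\xi^4+\tau^2+|z|^2)^{1/2},\quad s=\log\frac1\rho,\quad\ell=\log s,\quad\lambda=s^{-1/5},\quad d=\bigl(\lambda^4(\xi^4+\tau^2)+|z|^2\bigr)^{1/2},$$
$$u=\ell\tau+\tfrac12(\ell^m-\lambda^3)\xi^2+\lambda^2d,\qquad u(0)=0.$$
Then $\lambda^2\rho\le d\le\rho\le|x|$, $u$ is continuous, and $u(0,\tau,0)/\tau\to+\infty$ as $\tau\to0$.

Give weight $1/2$ to a derivative in $\xi$, and weight $1$ to a derivative in $\tau$ or $z$. By homogeneity, a derivative of total weight $w>0$ of $\rho$ is $O(\rho^{1-w})$, and that of $s$ is $O(\rho^{-w})$. Since $d=\rho(\lambda\xi,\lambda^2\tau,z)$, for fixed $\lambda$ we have
$$|\partial_\xi^i\partial_\tau^jD_z^ld|\le C\lambda^{i+2j}d^{1-w},\qquad w=i/2+j+l,$$
and the same bounds hold for $(\lambda\partial_\lambda)^nd$.

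Now expand a derivative of $u$ of order at most three and of weight $w$ by the chain rule, viewing $u$ as a function of $x$ and $s$. A term in which $s$ is differentiated contains a factor $O(s^{-1})$, and the remaining derivatives have weight $w'\le2$, so that $\lambda^2d^{1-w'}\le\rho^{1-w'}$. Such a term is $O(s^{-1}\ell^m\rho^{1-w})$, hence $O(\lambda^4\rho^{1-w})$. Let us write $g=\OO(B)$ if $|g|+d|Dg|\le CB$. Computing the other terms with $s$ fixed, and using $\ell^m\sqrt\rho\le\lambda^2$ for $u_\xi$, we find
$$u_\tau=\ell+\OO(\lambda^4),\qquad u_\xi=\OO(\lambda^2),\qquad D_zu=\OO(\lambda^2),$$
$$u_{\xi\xi}=\ell^m-\lambda^3+\OO(\lambda^4),\qquad\Delta_zu=\frac{\lambda^2}d\Bigl(2-\frac{|z|^2}{d^2}\Bigr)+\OO\Bigl(\frac{\lambda^4}d\Bigr).$$
It follows that $|Du|^m=\ell^m+\OO(\ell^m\lambda^4)$ and
$$f:=-u_{\xi\xi}+|Du|^m=\lambda^3+\OO(\ell^m\lambda^4).$$
Since $\ell^m\lambda\to0$, near the origin we have $f>0$ and $f=\OO(\lambda^3)$. In particular $f$ extends continuously by $f(0)=0$. Also $\Delta_zu\ge\lambda^2/(2d)$ and $\Delta_zu=\OO(\lambda^2/d)$. Hence $a:=f/\Delta_zu$ is positive and $a=\OO(\lambda d)$, which gives $a\le C\lambda|x|$ and $|Da|\le C\lambda$. So $a$ extends to a $C^1$ function with $a(0)=0$, and we take $A={\rm diag}(1,0,a,a)$.\hfill$\Box$

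\medskip
\noindent{\bf Proof of (c).} We increase the slope a little at each scale, in a frame which moves with the characteristics. An acceleration by a bounded time-dependent potential, over long times, was found by Khanin, Khmelev and Sobolevskii \cite{KKS}.

Replacing $\omega$ by $\min(\omega,1)$, we may assume $\omega\le1$. Let $h_k=16^{-k}$, $s_k=\sqrt{\omega(h_k)}$ and $T_k=h_k/s_k$. Then $\sum_ks_k=\infty$ and, by concavity, $T_{k+1}\le T_k/4$. For a small $c=c(m)>0$, define
$$p_0=1,\qquad p_{k+1}=p_k+\delta_k,\qquad\delta_k=c\,s_kp_k^{-m}.$$
Then $p_k\le1+k$, and $p_k\to\infty$ because $\sum_ks_k=\infty$. Set
$$\ell_k=p_kx-p_k^mt,\qquad\xi_k=x-mp_k^{m-1}t,\qquad\Pi_k=\{|\xi_k|\le h_k,\ |t|\le T_k\}.$$
By Taylor's formula, with $C=C(m)$,
$$\ell_{k+1}-\ell_k=\delta_k\xi_k-g_kt,\quad0\le g_k\le C\delta_ks_k,\qquad|\xi_{k+1}-\xi_k|\le Cc\,s_k|t|.$$
For small $c$, $\Pi_{k+1}$ therefore lies in the interior of $\frac12\Pi_k$. Fix $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$, and let
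$$w_k=(\ell_{k+1}-\ell_k)\,\chi(\xi_k/h_k)\,\chi(t/T_k),\qquad u=\ell_0+\sum_{k\ge0}w_k.$$
Writing $w_k=W(\xi_k,t)$, we have $|\partial_\xi^i\partial_t^jW|\le C\delta_kh_k^{1-i}T_k^{-j}$ for $i+j\le2$. In particular $|W_\xi|\le1/2$ if $c$ is small. The function $u$ is continuous, smooth away from the origin, and equal to $\ell_k+w_k$ on $\Pi_k\setminus\Pi_{k+1}$. Hence $u_t+|u_x|^m=f:=\sum_kf_k$ away from the origin, where
$$f_k=W_t+\bigl[(p_k+W_\xi)^m-p_k^m-mp_k^{m-1}W_\xi\bigr].$$
The function $f_k$ vanishes outside $\Pi_k\setminus\frac12\Pi_k$, and $|f_k|+h_k|\partial_xf_k|\le Cs_k^2$. By concavity,
$$|f_k(x,t)-f_k(y,t)|\le C\omega(h_k)\min\{1,|x-y|/h_k\}\le C\omega(|x-y|).$$
At each point at most one $f_k$ is nonzero. So $f$ is continuous and has modulus $2C\omega$ in $x$. Finally $u(x,0)/x=1+\sum_k\delta_k\chi(x/h_k)\to+\infty$ as $x\to0$.\hfill$\Box$

\medskip
\noindent{\bf Proof of (d).} Let $H$ be the piecewise affine interpolation of $|p|^m$ at the integers, and let $\ell_k=kx-k^mt$. Fix a smooth bounded function $S$ with $0\le S'\le1$ and $S(r)=r$ for $|r|\le1$. We define discs $\Pi_k$ centred at the origin by induction, starting from the unit disc. Given $\Pi_k$, take $\chi_k\in C_c^\infty(\Pi_k)$ with $0\le\chi_k\le1$ and $\chi_k=1$ near the origin. For $0<h_k\le1$ set
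$$w_k=h_k\,\chi_k\,S\Bigl(\frac{\ell_{k+1}-\ell_k}{h_k}\Bigr),\qquad f_k=\partial_t(\ell_k+w_k)+H\bigl(\partial_x(\ell_k+w_k)\bigr).$$
Up to an error $O(h_k)$, the space-time gradient of $\ell_k+w_k$ lies on the segment joining those of $\ell_k$ and $\ell_{k+1}$, and the operator vanishes on this segment. So $|f_k|\le C_kh_k$, while $f_k$ has Lipschitz constant at most $C_k/h_k$, with $C_k$ independent of $h_k$. By interpolation, $\|f_k\|_{C^{0,1/3}}\le3C_kh_k^{1/3}$.

Choose $h_k$ so that $\|f_k\|_{C^{0,1/3}}+\|w_k\|_\infty\le2^{-k}$. Then choose $\Pi_{k+1}\subset\frac12\Pi_k$ on which $w_k=\ell_{k+1}-\ell_k$. The function $f_k$ vanishes outside $\Pi_k\setminus\Pi_{k+1}$, so $u=\sum_kw_k$ solves $u_t+H(u_x)=\sum_kf_k$ away from the origin. Each $w_k(x,0)/x$ is nonnegative and equals $1$ near $x=0$. Hence $u(x,0)/x\to+\infty$.\hfill$\Box$

\medskip
\noindent{\bf Proof of (e).} Let $\lambda_2(M)$ be the middle eigenvalue of a symmetric $3\times3$ matrix. It is the maximum over planes $V$ of the minimum of $Me\cdot e$ over unit vectors $e\in V$. For a radial function $U(r)$ the Hessian has eigenvalues $U'',U'/r,U'/r$, so $\lambda_2=U'/r$. We use this to cancel $|Du|^m$ on thin spherical shells.

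For $k\ge2$ let $x_k=(2^{-k},0,0)$ and $\rho_k=16^{-k}$. Take smooth functions $0\le\chi_k\le1$, supported in the disjoint balls $B(x_k,2^{-k-2})$, equal to $1$ on $B(x_k,3\rho_k)$, with $|D\chi_k|\le C2^k$. For $q\ge0$ put
$$a_q=\sum_{k\ge2}m\rho_k\min(q,k)^{m-1}\chi_k^2,\qquad g(x,\lambda)=\sup_{q\ge0}\bigl\{a_q(x)\lambda-(m-1)q^m\bigr\}.$$
The functions $\sqrt{a_q}$ are bounded and Lipschitz continuous uniformly in $q$. Thus $G(x,M)=-g(x,\lambda_2(M))$ has the required form, with $i=(q,V)$ and $j$ parametrizing the unit circle of $V$. We have $g(x,\lambda)=0$ if $\lambda\le0$ or $x=0$, and
$$g(x,P/\rho_k)=P^m\quad\hbox{for }x\in B(x_k,3\rho_k),\ 0\le P\le k.$$

Let $S$ be smooth and nondecreasing, zero on $(-\infty,0]$ and constant on $[1,\infty)$, with $\max S'=1$. Let $\zeta$ be smooth and nonincreasing, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. For $0<h_k<\rho_k$ and $r=|x-x_k|$ set
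$$u_k(x)=U(r)=kh_k\,S\Bigl(\frac{r-\rho_k}{h_k}\Bigr)\zeta\Bigl(\frac r{\rho_k}\Bigr),\qquad f_k=G(x,D^2u_k)+|Du_k|^m.$$
In the shell $\rho_k\le r\le\rho_k+h_k$ we have $0\le U'\le k$ and $f_k=(U')^m\bigl(1-(\rho_k/r)^m\bigr)$. Elsewhere $U'\le0$, $f_k=|U'|^m$ and $|U'|+|U''|\le C_kh_k$. Hence $|f_k|\le C_kh_k$ and $|Df_k|\le C_k$, with $C_k$ independent of $h_k$. By concavity of $\omega$,
$$|f_k(x)-f_k(y)|\le2C_k\min\{h_k,|x-y|\}\le\frac{2C_kh_k}{\omega(h_k)}\,\omega(|x-y|).$$
Choose $h_k$ so that the last fraction is at most $2^{-k}$. Then $f=\sum_kf_k$ has modulus $\omega$, and $u=\sum_ku_k$ is a classical solution away from the origin. Since $u=O(|x|^2)$, a test function at the origin has zero gradient. The equation holds there too, because $G(0,\cdot)=0$ and $f(0)=0$. Finally $\max|Du_k|\ge k$, so $u$ is not Lipschitz continuous near the origin.\hfill$\Box$

\begin{thebibliography}{99}

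\bibitem{AT} S. N. Armstrong and H. V. Tran, Viscosity solutions of general viscous Hamilton--Jacobi equations, {\em Math. Ann.} 361 (2015), 647--687.

\bibitem{B91} G. Barles, A weak Bernstein method for fully nonlinear elliptic equations, {\em Differential Integral Equations} 4 (1991), 241--262.

\bibitem{B} G. Barles, Local gradient estimates for second-order nonlinear elliptic and parabolic equations by the weak Bernstein's method, arXiv preprint (2017); {\em Partial Differ. Equ. Appl.} 2 (2021).

\bibitem{BGI} I. Birindelli, G. Galise and H. Ishii, Balance between degenerate elliptic operators and coercive Hamiltonians, arXiv:2608.02198.

\bibitem{CC} P. Cannarsa and P. Cardaliaguet, H\"older estimates in space-time for viscosity solutions of Hamilton--Jacobi equations, {\em Comm. Pure Appl. Math.} 63 (2010), 590--629.

\bibitem{CSi} P. Cannarsa and C. Sinestrari, {\em Semiconcave Functions, Hamilton--Jacobi Equations, and Optimal Control}, Birkh\"auser, 2004.

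\bibitem{CLP} I. Capuzzo Dolcetta, F. Leoni and A. Porretta, H\"older estimates for degenerate elliptic equations with coercive Hamiltonians, {\em Trans. Amer. Math. Soc.} 362 (2010), 4511--4536.

\bibitem{CR} P. Cardaliaguet and C. Rainer, H\"older regularity for viscosity solutions of fully nonlinear, local or nonlocal, Hamilton--Jacobi equations with superquadratic growth in the gradient, {\em SIAM J. Control Optim.} 49 (2011), 555--573.

\bibitem{CS} P. Cardaliaguet and L. Silvestre, H\"older continuity to Hamilton--Jacobi equations with superquadratic growth in the gradient and unbounded right-hand side, {\em Comm. Partial Differential Equations} 37 (2012), 1668--1688.

\bibitem{CLLT} A. Ciomaga, T. M. L\^e, O. Ley and E. Topp, Improved regularity for nonlocal Hamilton--Jacobi equations with superlinear Hamiltonians, arXiv:2609.16918.

\bibitem{Ci} M. Cirant, On the improvement of H\"older seminorms in superquadratic Hamilton--Jacobi equations, arXiv:2208.00082.

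\bibitem{CG} M. Cirant and A. Goffi, Lipschitz regularity for viscous Hamilton--Jacobi equations with $L^p$ terms, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 37 (2020), 757--784.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, {\em Bull. Amer. Math. Soc.} 27 (1992), 1--67.

\bibitem{IL} H. Ishii and P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, {\em J. Differential Equations} 83 (1990), 26--78.

\bibitem{KKS} K. Khanin, D. Khmelev and A. Sobolevskii, A blow-up phenomenon in the Hamilton--Jacobi equation in an unbounded domain, arXiv:math/0312395.

\bibitem{LN} O. Ley and V. D. Nguyen, Lipschitz regularity results for nonlinear strictly elliptic equations and applications, arXiv:1607.03623.

\bibitem{SV} L. F. Stokols and A. F. Vasseur, De Giorgi techniques applied to Hamilton--Jacobi equations with unbounded right-hand side, arXiv:1703.01278.

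\end{thebibliography}

\end{document}
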